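# Stable complexes and an infinite sequence of Hopf bifurcations in the damped-driven nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two parametrically driven damped solitons form an asymptotically stable bound state, and we find its stability boundary near the instability threshold of the zero background. The boundary consists of two Hopf curves, one symmetric and one symmetry-breaking, which cross infinitely many times. Time-periodic complexes bifurcate from both. The number of stability windows met when the driving strength is varied at fixed damping has no upper bound.

## I. Introduction

We study bound states of solitons of the equation

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi-\psi=h\bar\psi-i\gamma\psi,\qquad h>\gamma>0, \tag{1}$$

which describes parametric resonance in water troughs, magnets and optical cavities [1]. The constituent soliton is

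$$\psi_+=Ae^{-i\theta}\operatorname{sech}Ax,\qquad A^2=1+\sqrt{h^2-\gamma^2},\qquad \theta=\tfrac12\arcsin(\gamma/h).$$

The zero background is stable for $h<h_{\rm cont}=\sqrt{1+\gamma^2}$.

The stability and Hopf bifurcation of a *single* soliton were analysed in [1–4], and rigorous spectral results have recently been added in [5]. Knowledge of the *complexes* is largely numerical. Barashenkov and Zemlyanaya found a stable pair of $\psi_+$ solitons [6] and charted its stability domain [7]. Their chart has four Hopf lines, so that at most four bifurcations and two stability windows occur at a given $\gamma$. Bogdan and Charkina [8] approximated the profile of the pair by viewing its components as eigenfunctions of a Schrödinger operator. We borrow this point of view.

Stable multipulses have been constructed rigorously for related models that contain diffusion [9]. We know of no proof that Eq. (1) itself has a stable complex, or a time-periodic one. The usual multipulse theory [10] does not apply to the limit $h\to h_{\rm cont}$ considered here, because the background loses hyperbolicity and the continuous spectrum reaches the origin.

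Our results involve the parameter-free operators

$$L_+=-\partial_x^2+1-6\operatorname{sech}^2x,\qquad L_-=-\partial_x^2-2\operatorname{sech}^2x .$$

We shall prove that $L_-L_+$ has exactly one eigenvalue $\mu_*$ with $\operatorname{Im}\mu_*<0$, and that $\operatorname{Re}\mu_*>0$. Using principal square roots, put

$$\gamma_*=\frac{|\operatorname{Im}\mu_*|}{\sqrt{\operatorname{Re}\mu_*}},\qquad \alpha+i\beta=\Big(\tfrac12-\sqrt{\mu_*+\tfrac14}\Big)^{1/2}. \tag{2}$$

These constants will be shown to satisfy

$$0<\gamma_*<1.22,\qquad 0<\alpha<\tfrac13,\qquad 0.9<\beta<1.5. \tag{3}$$

The single-soliton computations reported in [1] correspond to $\gamma_*\approx0.356$. This value is not used in the proofs.

**Theorem.** *Let $\mathcal K\subset(0,\infty)$ be any compact interval with $\gamma_*$ in its interior. There is $\ell_0$ such that the following holds for $\gamma\in\mathcal K$ and $\ell\ge\ell_0$.*

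*(i) Equation (1) has an even, exponentially localised stationary solution*

$$\psi=\psi_+(x-\ell/A)+\psi_+(x+\ell/A)+O(e^{-2\ell})$$

*at a driving strength $h=h(\gamma,\ell)<h_{\rm cont}$. This function is continuous, increases strictly with $\ell$, and obeys*

$$\sqrt{h_{\rm cont}^2-h^2}=32\,\ell e^{-2\ell}\,[1+O(1/\ell)]. \tag{4}$$

*(ii) There are constants $C_0>0$, $\delta$ and continuous functions*

$$\gamma_\pm(\ell)=\gamma_*\pm C_0e^{-2\alpha\ell}\cos(2\beta\ell+\delta)+O(e^{-3\alpha\ell}) \tag{5}$$

*with the following property. If $\gamma>\max(\gamma_+,\gamma_-)$, the complex is orbitally stable in $H^2(\mathbb R)$, and every nearby solution converges exponentially to one of its translates. If $\gamma<\max(\gamma_+,\gamma_-)$, the linearisation has a nonreal eigenvalue with positive real part.*

*(iii) A family of nonstationary, localised, time-periodic solutions bifurcates from the complex at every point of each curve $\gamma=\gamma_\pm(\ell)$. Those born on $\gamma_+$ are even in $x$. Those born on $\gamma_-$ oscillate out of phase: $\psi(-x,t)=\psi(x,t+\tau/2)$, where $\tau$ is the minimal period.*

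*(iv) The two curves intersect infinitely often, and each crosses the line $\gamma=\gamma_*$ infinitely often. For $\gamma=\gamma_*+\Delta$ with small $\Delta>0$, the complex has at least*

$$\frac{\beta}{3\pi\alpha}\ln\frac1\Delta-O(1)$$

*stability windows in $h$, separated by intervals of instability.*

In particular, a stable complex exists for every $\gamma>\gamma_*$ and all $h$ sufficiently close to $h_{\rm cont}$ from below.

The paper is arranged as follows. In section II we construct the stationary complex and show that its slow modes are stable. Section III treats the oscillatory modes, nonlinear stability and the periodic complexes. In section IV the results are placed on the two-soliton chart.

## II. The stationary complex

### A. Rescaled equations

Write $\psi=Ae^{-i\theta}(u+iv)$ and rename $Ax$, $A^2t$ as $x$, $t$. With $\rho=u^2+v^2$, Eq. (1) becomes

$$u_t=-v''+\kappa^2v-2\rho v,\qquad v_t+\Gamma v=u''-u+2\rho u, \tag{6}$$

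where

$$\kappa^2=\frac2{A^2}-1,\qquad \Gamma=\gamma(1+\kappa^2),\qquad \sqrt{h_{\rm cont}^2-h^2}=\frac{2\kappa}{1+\kappa^2}. \tag{7}$$

Let $S=\operatorname{sech}x$ and $T=\tanh x$. Then

$$L_+S^2=-3S^2,\quad L_+S'=0,\quad L_-S=-S,\quad L_-T=0,\quad \int_{\mathbb R} TS'\,dx=-\frac\pi2 .$$

The spectra of $L_+$ and $L_-$ are $\{-3,0\}\cup[1,\infty)$ and $\{-1\}\cup[0,\infty)$. Their bounded null solutions are the multiples of $S'$ and $T$, respectively.

We put the right soliton at $x=0$ and the centre of the complex at $x=-\ell$. Functions even or odd about the centre correspond to Neumann or Dirichlet conditions on $I=[-\ell,\infty)$. Set

$$\epsilon=e^{-2\ell},\qquad \kappa_0=16\epsilon\ell,\qquad \omega(x)=e^{-\kappa_0x/2},$$

$$\chi(x)=S'(-\ell)e^{-(x+\ell)}=2\epsilon e^{-x}[1+O(\epsilon)].$$

Throughout, $\ell$ is large. Unless stated otherwise, constants are independent of $\ell$ and of $\gamma\in\mathcal K$. On $I$ we have $\chi\le C\min(S,\sqrt\epsilon)$ and $S\chi\le C\epsilon$.

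### B. Construction

We seek a stationary solution with $u'(-\ell)=v'(-\ell)=u'(0)=0$, in the form

$$u=S+\chi+\epsilon\phi,\qquad v=\epsilon w .$$

The number $\kappa$ is an additional unknown. Let $\mathcal X$ be the space of continuous *complex* functions on $I$ with finite norm $\sup|f|/\omega$. Given $z=(\phi,w)$ in a fixed bounded subset of $\mathcal X^2$, we define a new pair $\Phi(z)$ in two steps.

*First step: the equation for $v$.* The function $W=2(u^2+v^2-S^2)$ has the form

$$W=\frac{16\epsilon[1+O(\epsilon)]}{1+e^{2x}}+2\chi^2+O(\epsilon S+\epsilon^2\omega^2). \tag{8}$$

The last two terms have $L^1(I)$ norm $O(\epsilon)$. For complex $\kappa$ with $|\kappa-\kappa_0|\le\kappa_0/4$, consider

$$y''=(\kappa^2-2S^2-W)y .$$

When $W=0$, the solutions are $j_\pm=e^{\mp\kappa x}(T\pm\kappa)$. The decaying solution is therefore determined by

$$y(x)=j_+(x)-\int_x^\infty\frac{j_+(x)j_-(\xi)-j_-(x)j_+(\xi)}{2\kappa(1-\kappa^2)}\,W(\xi)y(\xi)\,d\xi .$$

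The fraction is bounded by $C[1+\min(\xi-x,\kappa_0^{-1})]\,|e^{\kappa(\xi-x)}|$. By (8),

$$\int_I[1+\min(\xi+\ell,\kappa_0^{-1})]\,|W|\,d\xi\le C(\epsilon\ell^2+\epsilon^2\kappa_0^{-2})=O(\ell^{-2}).$$

Hence iteration converges and gives $y=e^{-\kappa x}[T+O(\ell^{-2})]$.

Since $j_+'(-\ell)=\kappa+O(\epsilon)$, the Wronskian identity yields

$$y'(-\ell)j_+(-\ell)=y(-\ell)j_+'(-\ell)+\int_IWyj_+\,dx=-\kappa+\kappa_0+O(\epsilon).$$

By Rouché's theorem, $y'(-\ell)=0$ has exactly one root in the disc, namely $\kappa=\kappa_0+O(\epsilon)$. It depends holomorphically on $z$. At this root $y=e^{-\kappa_0x}T+O(1/\ell)$ in $\mathcal X$. We define $\Gamma$ by (7).

*Second step: the equation for $u$.* Put $\eta=\chi+\epsilon\phi$ and $r=(6S\eta^2+2\eta^3+2v^2u)/\epsilon$, so that $\|r\|_{\mathcal X}=O(\sqrt\epsilon)$. For a number $b$, solve

$$L_+\tilde\phi=6S^2\chi/\epsilon+r-\Gamma by,\qquad \tilde\phi'(-\ell)=0,\quad \tilde\phi'(0\pm)=-\chi'(0)/\epsilon, \tag{9}$$

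separately on $[-\ell,0]$ and $[0,\infty)$.

Both Neumann Green's functions are bounded by $Ce^{-|x-\xi|}$. Indeed, they are built from the even null solution $Y$ of $L_+$, which grows as $e^{|x|}$, together with $S'$ on the right and $S'+O(\epsilon)Y$ on the left. Thus $|\tilde\phi|\le C(1+|b|)\omega$.

Multiply (9) by $S'$ and integrate. As $12\int_{\mathbb R} S^2S'e^{-x}dx=8$, we get

$$\tilde\phi(0+)-\tilde\phi(0-)=8+O(\sqrt\epsilon)+b\Big[\frac{\pi\gamma}2+O(1/\ell)\Big].$$

The jump is affine in $b$ and vanishes at a unique $b=-16/(\pi\gamma)+O(1/\ell)$. With this $b$, set $\Phi(z)=(\tilde\phi,by)$. A fixed point of $\Phi$ gives the required solution.

Let $z_0$ be the output of the second step with $r=0$, $\Gamma=\gamma$ and $y=e^{-\kappa_0x}T$. Its norm is bounded. The map $\Phi$ is holomorphic on the unit ball about $z_0$, and $\|\Phi(z)-z_0\|\le C/\ell$ there. By Cauchy's estimate, $\Phi$ is a contraction of the ball of radius $1/2$.

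The fixed point is real for real $\gamma$. It is also holomorphic in $\gamma$, because all the estimates hold in a fixed complex neighbourhood of $\mathcal K$. We have obtained

$$\kappa=\kappa_0+O(\epsilon),\quad u=S+\chi+O(\epsilon\omega),\quad v=a\big[e^{-\kappa_0x}T+O(\omega/\ell)\big],\quad a=-\frac{16\epsilon}{\pi\gamma}. \tag{10}$$

If $\ell_n\to\ell$, the corresponding solutions are precompact, and every limit is the unique fixed point for $\ell$. Hence $\kappa$ and the profile, as an element of $H^2$, depend continuously on $\ell$. Since $\chi=S(x+2\ell)+O(\epsilon^{3/2})$, part (i) is proved, apart from monotonicity.

We shall also need the bound

$$|u'|+|v'|+u^2+v^2\le C\sigma,\qquad \sigma(x)=e^{-|x|/2}+\epsilon\kappa\,\omega(x). \tag{11}$$

On $[-\ell,0]$ it holds because $u$, $v$ and their second derivatives are $O(S)$. For $x>0$ we use (10), then $v'=-\int_x^\infty(\kappa^2-2\rho)v$, and finally the differentiated equation $u'''-u'=O(\sigma)$.

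### C. The slow modes

Let $U=(u,v)$, and let $\mathcal A$ be the linearisation of (6) about $U$. For a perturbation $F=(f,g)$ we have $J(\lambda-\mathcal A)=-\partial_x^2+B(\lambda)-V$, where

$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad B=\begin{pmatrix}1&\lambda+\Gamma\\-\lambda&\kappa^2\end{pmatrix},\quad V=\begin{pmatrix}6u^2+2v^2&4uv\\4uv&2u^2+6v^2\end{pmatrix}.$$

Uniformly on $I$,

$$V=S^2D+O(\epsilon),\qquad D=\operatorname{diag}(6,2). \tag{12}$$

The essential spectrum is given by $\lambda(\lambda+\Gamma)=-(\xi^2+1)(\xi^2+\kappa^2)$ with real $\xi$. It lies in the left half-plane, at distance $O(\kappa^2)$ from the origin.

In this subsection we prove the following. *There is $\delta_0>0$, independent of $\ell$, such that the only eigenvalue with $|\lambda|\le\delta_0$ and $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It is algebraically simple, with the odd eigenfunction $U'$.*

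In the odd sector put $X=0$. In the even sector put

$$X=(\chi_1,0),\qquad \chi_1=u''(-\ell)e^{-(x+\ell)}=4\epsilon e^{-x}[1+O(\sqrt\epsilon)].$$

Then $|X|\le C\sigma$ and $|VX|\le C\epsilon\sigma$. Write an eigenfunction as $F=c(U'+X)+F_1$, with $F_1=(f_1,g_1)$ and $f_1'(0)=0$. This is possible because $u''(0)+\chi_1'(0)\to-1$. With $m=c\lambda$,

$$(-\partial_x^2+B)F_1=R,\qquad R=VF_1-mJ(U'+X)+cVX. \tag{13}$$

The boundary condition is $F_1(-\ell)=0$ in the odd sector. In the even sector it is $F_1'(-\ell)=-c\,(0,v''(-\ell))=O(c\epsilon^2)$.

We claim that, for *arbitrary* numbers $m$ and $c$, decaying solutions of this problem satisfy

$$\|F_1\|_\infty+|m|\le C\epsilon|c|\quad\text{(even)},\qquad F_1=0,\ m=0\quad\text{(odd)}. \tag{14}$$

Suppose not. Then there is a sequence with $\ell\to\infty$, $\lambda\to0$, $\operatorname{Re}\lambda\ge0$ and $\|F_1\|_\infty+|m|=1$, along which $\epsilon c\to0$ in the even case. A subsequence converges locally in $C^1$ to a bounded solution on $\mathbb R$ of

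$$L_-g=mS',\qquad L_+f=-\gamma g,\qquad f'(0)=0 .$$

Here $g$ is bounded and $g''$ is integrable, so $g'(\pm\infty)=0$. Testing the first equation against $T$ gives $m=0$, and so $g$ is a multiple of $T$. Testing the second against $S'$ gives $g=0$. Finally, $f'(0)=0$ gives $f=0$.

Thus $R\to0$ locally uniformly, and $|R|\le C\sigma$. Since $\kappa^{-1}\int_I\epsilon\kappa\omega\,dx=O(1/\ell)$, it follows that

$$\|R\|_\infty\to0,\qquad \int_I\min(|x|,\kappa^{-1})\,|R|\,dx\to0. \tag{15}$$

The matrix $B$ has bounded eigenprojections. Its eigenvalues are $1+o(1)$ and $k^2=(\kappa^2+\Gamma\lambda)[1+o(1)]$, where $|k|\ge\kappa/2$ and $|\arg k|\le\pi/3$. The component of $F_1$ belonging to the first eigenvalue tends to zero uniformly, by (15).

For the other component we solve (13) on $[-\ell,0]$ and $[0,\infty)$, prescribing its value at $x=0$, which tends to zero. In the sector $|\arg k|\le\pi/3$, for $t\ge0$,

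$$|\sinh kt|\asymp\min(|k|t,1)\,e^{t\operatorname{Re}k},\qquad |\cosh kt|\asymp e^{t\operatorname{Re}k}.$$

Consequently the Green's functions of $-\partial_x^2+k^2$ that vanish at $0$ are bounded by $C\min(|\xi|,\kappa^{-1})$, where $\xi$ is the source point. The homogeneous solutions carrying the value at $0$ are uniformly bounded, and the Neumann datum contributes $O(c\epsilon^2\ell)$. By (15), this component also tends to zero uniformly. That contradicts the normalisation and proves (14).

In the odd sector, (14) leaves only $\lambda=0$ and $F=cU'$. A solution of $\mathcal AF=U'$ would give a solution of (13) with $\lambda=0$ and $m=1$. So there is no Jordan chain.

In the even sector, (14) lets us take $c=1$, and then $\|F_1\|_\infty=O(\epsilon)$. The second row of the eigenvalue problem is

$$-g''+(\kappa^2-2\rho)g=\lambda f+4v(uf+vg).$$

The operator on the left annihilates $v$, and both $v$ and $g$ obey the Neumann condition. Therefore

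$$\lambda\int_Ifv\,dx+4\int_Iv^2(uf+vg)\,dx=0. \tag{16}$$

By (10) and (11),

$$\int_Ifv\,dx=\int_Iu'v\,dx+O(\epsilon^{3/2})+O(\epsilon^2/\kappa)=-\frac{\pi a}2[1+o(1)].$$

The second term of (16) has three contributions:

- The translation mode gives $2\int_Iv^2\rho'\,dx=v(-\ell)v''(-\ell)=O(\epsilon^3)$. To see this, differentiate the equation for $v$ and test it against $v$.
- The remainder $F_1$ gives $O(\epsilon^3)$.
- The function $X$ gives $4\int_Iv^2u\chi_1\,dx=32a^2\epsilon\ell\,[1+o(1)]$, because $Se^{-x}=2/(1+e^{2x})$ and $\int_I|u-S|e^{-x}dx=O(1)$.

The last contribution dominates, so (16) forces

$$\lambda=\frac{4\kappa a}{\pi}\,[1+o(1)].$$

Since $a<0$, this contradicts $\operatorname{Re}\lambda\ge0$. The assertion about small eigenvalues is proved.

In particular, $\mathcal A$ is invertible on even functions. At fixed $\gamma$, the even solution is therefore locally determined by $\kappa$. The solution in turn determines $\ell$, as the distance from its centre to the nondegenerate maximum of $u$. So the continuous function $\kappa(\ell)$ is locally injective, and hence strictly monotone. This completes part (i).

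## III. Hopf bifurcations and periodic complexes

### A. The oscillatory mode of one soliton

Let $\mathcal A_0$ be the linearisation about $(S,0)$ at $\kappa=0$. As in [2], the damping can be eliminated from its eigenvalue problem:

$$\mathcal A_0(\mathcal A_0+\gamma)=-\operatorname{diag}(L_-L_+,\,L_+L_-),\qquad \mu=-\lambda(\lambda+\gamma). \tag{17}$$

We show that *the only eigenvalues of $L_-L_+$ outside $[0,\infty)$ are a simple nonreal pair $\mu_*,\bar\mu_*$, and the slowly decaying tail of the eigenfunction does not vanish.* In this subsection parity refers to $x=0$.

Let $L_-L_+f=\mu f$ with $\mu\ne0$. Put $\tilde f=L_+f$ and $[f,g]=\int\bar g\,L_+f\,dx$. Then

$$\langle L_-\tilde f,\tilde f\rangle=\mu[f,f].$$

Both $L_\pm$ are nonnegative on odd functions, so odd eigenfunctions have $\mu\ge0$. On even $H^1$ functions the form $[\cdot,\cdot]$ is nondegenerate and has one negative square.

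*An enclosure.* Suppose $f$ is even and $[f,f]\le0$. The function $\zeta=\frac12\bar\mu(S+xS')-S$ satisfies

$$L_+\zeta=4S^3-\bar\mu S=(L_+L_--\bar\mu)S,$$

so $[f,\zeta]=0$. The orthogonal complement of a negative vector is positive definite. Hence

$$0\le[\zeta,\zeta]=4\operatorname{Re}\mu-\tfrac{16}3-\tfrac12|\mu|^2,\qquad\text{that is,}\qquad |\mu-4|^2\le\tfrac{16}3. \tag{18}$$

*No negative eigenvalues.* If $\mu<0$, then (18) forces $[f,f]>0$, and so $\langle L_-\tilde f,\tilde f\rangle<0$. The function $\zeta_1=\mu/2-3S^2$ satisfies $L_-\zeta_1=(L_-L_+-\mu)S^2$. Therefore

$$\int\tilde fL_-\zeta_1\,dx=0,\qquad \int\zeta_1L_-\zeta_1\,dx=-\tfrac{48}5+8\mu-\mu^2<0 .$$

Cutting off $\zeta_1$ slowly at infinity produces a two-dimensional negative subspace of $L_-$. This is impossible.

*The tail.* For $\mu$ in the disc (18), solutions behave at infinity as combinations of $e^{\pm px}$ and $e^{\pm qx}$, where

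$$p^2=\tfrac12-\nu,\qquad q^2=\tfrac12+\nu,\qquad \nu=\sqrt{\mu+\tfrac14}.$$

Here $\operatorname{Re}\nu>1.39$ and $|\operatorname{Im}\nu|<0.84$. Thus $p\ne0$ and $0\le\operatorname{Re}p<1<\operatorname{Re}q$. We claim that *no nontrivial even solution has $(f,\tilde f)=o(e^{-x\operatorname{Re}p})$ as $x\to+\infty$.*

Such a solution would be the Frobenius series

$$(f,\tilde f)=S^q\sum_{n\ge0}(f_n,\tilde f_n)z^n,\qquad z=S^2 .$$

In this variable $\partial_x^2=4z^2(1-z)\partial_z^2+(4z-6z^2)\partial_z$, so the only finite singular points are $z=0$ and $z=1$. An even solution is analytic in $T^2=1-z$ near $x=0$. The power series would therefore have radius of convergence greater than one.

On the other hand, with $m=q+2n$ the coefficients obey

$$\begin{pmatrix}m^2-1&1\\ \mu&m^2\end{pmatrix}\begin{pmatrix}f_n\\ \tilde f_n\end{pmatrix}=\begin{pmatrix}(m-4)(m+1)f_{n-1}\\ m(m-3)\tilde f_{n-1}\end{pmatrix},\qquad n\ge1 .$$

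The matrix on the left is invertible. Also $\operatorname{Re}m>3$, and $m=4$ would require $\mu=12$, which lies outside the disc. Each step of the recursion is thus invertible, and the step matrices tend to the identity. The radius of convergence is exactly one, and the claim follows.

*Existence and uniqueness.* The operator $L_-L_+$, with domain $H^5_{\rm even}$, is self-adjoint in the Pontryagin space $(H^1_{\rm even},[\cdot,\cdot])$. Indeed, it is symmetric. If $g$ is in the domain of its adjoint, then $L_+L_-L_+g=L_+g_1$ for some $g_1\in H^1_{\rm even}$. Since $L_+$ has no even kernel, $L_-L_+g=g_1$, and $g\in H^5$.

Pontryagin's theorem [11] states that a self-adjoint operator in a space with one negative square has an eigenvector with $[f,f]\le0$. (For its use in soliton problems see [12].) The eigenvalue lies in the disc (18). It is not real, since then $\operatorname{Re}p=0$ and the tail claim would be violated.

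Root vectors of all eigenvalues in the open lower half-plane span a neutral subspace, which has dimension at most one. Hence $\mu_*$ exists, is unique, and is algebraically simple.

*The constants.* The enclosure (18) gives

$$\gamma_*^2\le8-\operatorname{Re}\mu_*-\frac{32}{3\operatorname{Re}\mu_*}\le8-2\sqrt{32/3}<1.22^2 .$$

At $\mu=\mu_*$ we have $p=\alpha+i\beta$, with

$$0<2\alpha\beta=|\operatorname{Im}\nu|\le\gamma_*/2,\qquad \beta^2=\alpha^2+\operatorname{Re}\nu-\tfrac12,\qquad 1.39<\operatorname{Re}\nu<2.57 .$$

The bounds (3) follow.

By (17), the only possible nonzero eigenvalues of $\mathcal A_0$ with $\operatorname{Re}\lambda\ge0$ are

$$\lambda_0(\gamma)=-\gamma/2+\sqrt{\gamma^2/4-\mu_*}$$

and its conjugate. They are isolated and algebraically simple, since $2\lambda_0+\gamma\ne0$. The real part vanishes only at $\gamma=\gamma_*$, where $\lambda_0=i\Omega_*$ with $\Omega_*^2=\operatorname{Re}\mu_*$. At that point

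$$\frac{d\operatorname{Re}\lambda_0}{d\gamma}=-\frac{2\Omega_*^2}{\gamma_*^2+4\Omega_*^2}<0. \tag{19}$$

### B. The in-phase and the out-of-phase mode

We return to the complex. Outside the essential spectrum, the eigenvalue problem is equivalent to

$$F(x)=\int_I\big[G(x-\xi)\pm G(x+\xi+2\ell)\big]V(\xi)F(\xi)\,d\xi,\qquad G(x)=\tfrac12B^{-1/2}e^{-B^{1/2}|x|}. \tag{20}$$

The upper sign refers to the even sector and the lower sign to the odd one.

As $|\lambda|\to\infty$ we have $B/\lambda\to J$, so $|G|\le C|\lambda|^{-1/2}$. The symmetrised kernel, with a factor $|V|^{1/2}$ on each side, then has Hilbert–Schmidt norm at most

$$C|\lambda|^{-1/2}\|V\|_{L^1}. \tag{21}$$

Eigenvalues are therefore bounded uniformly in $\ell$.

Now take a sequence of eigenvalues with $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\delta_0$ and $\ell\to\infty$. Normalise $\|F\|_\infty=1$. The kernels $G$ decay at a uniform exponential rate, so (12) and (20) confine the maximum of $|F|$ to a bounded set. A subsequence converges to a nonzero, exponentially decaying eigenfunction of $\mathcal A_0$. Thus these eigenvalues can accumulate only at $\lambda_0(\gamma)$ and $\overline{\lambda_0(\gamma)}$.

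It remains to examine a small fixed disc about $\lambda_0$, in which $\alpha/2<\operatorname{Re}p<1/2$ and $\operatorname{Re}q>1$. At $\kappa=0$ the kernel is

$$G_0=\frac{\Pi_p}{2p}e^{-p|x|}+\frac{\Pi_q}{2q}e^{-q|x|},$$

where $\Pi_p$ and $\Pi_q$ are the eigenprojections of $B$. Replacing $G$ by $G_0$ changes the integral operator by $O(\kappa^2)$.

Put $S_\epsilon=S+\sqrt\epsilon$ and $Z=S_\epsilon^{-1}VF$, extended by zero outside $I$. Equation (20) takes the Birman–Schwinger form $Z=K_\pm(\lambda)Z$ in $L^2(\mathbb R)$. Algebraic multiplicities are preserved, because $-\partial_x^2+B$ and multiplication by $S_\epsilon$ are invertible.

By (12), uniformly on $\mathbb R$,

$$1_IS_\epsilon=S+O(e^{-\ell}),\qquad 1_IS_\epsilon^{-1}V=SD+O(e^{-\ell}).$$

The reflected $q$-term is $O(e^{-\ell})$. Removing the cutoffs from the reflected $p$-term also costs $O(e^{-\ell})$. In operator norm, therefore,

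$$K_\pm=K\pm e^{-2p\ell}P+O(e^{-\ell}). \tag{22}$$

Here $K=DSG_0S$ is the compact operator belonging to one soliton, and $P$ has the kernel

$$\frac1{2p}\,S(x)e^{-px}\,D\Pi_p\,e^{-p\xi}S(\xi).$$

Let $F_0$ be the eigenfunction of $\mathcal A_0$ at $\lambda_0$, and let $E=\operatorname{diag}(\lambda_0,-\lambda_0-\gamma)$. At $\kappa=0$, $\lambda=\lambda_0$ the matrix $EB$ is symmetric, and $E$ commutes with $D$. With respect to the bilinear pairing, the right and left null vectors of $1-K(\lambda_0)$ are then $Z_0=DSF_0$ and $Z_1=ESF_0$. Simplicity of $\lambda_0$ means that $(Z_1,K'(\lambda_0)Z_0)\ne0$.

The coupling coefficient is

$$(Z_1,PZ_0)=\frac1{2p}(\Pi_p\mathbf n)^{\mathsf T}E\,(\Pi_p\mathbf n),\qquad \mathbf n=\int_{\mathbb R} e^{-px}S^2DF_0\,dx .$$

The two eigenvectors of $B$ are $E$-orthogonal and $E$ is invertible, so neither is $E$-null. The coefficient can thus vanish only if $\Pi_p\mathbf n=0$. But $F_0=G_0*(S^2DF_0)$ gives

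$$F_0=\frac{e^{px}}{2p}\,\Pi_p\mathbf n+O(e^{x}),\qquad x\to-\infty .$$

The tail claim of subsection A now shows that $\Pi_p\mathbf n\ne0$. *The coupling coefficient is not zero.*

Lyapunov–Schmidt reduction of (22) gives the holomorphic scalar equation

$$(Z_1,K'Z_0)(\lambda-\lambda_0)\pm e^{-2p(\lambda)\ell}(Z_1,PZ_0)=O\big(|\lambda-\lambda_0|^2+|e^{-4p(\lambda)\ell}|+e^{-\ell}\big).$$

By Rouché's theorem, each sector contains exactly one eigenvalue $\lambda_\pm$ in the disc, and it is simple. A first estimate is $\lambda_\pm-\lambda_0=O(e^{-\alpha\ell})$. This makes $e^{-2p(\lambda_\pm)\ell}$ comparable to $e^{-2p(\lambda_0)\ell}$, and the estimate improves to $O(e^{-2\alpha\ell})$. Substituting once more and using $3\alpha<1$, we obtain

$$\lambda_\pm(\gamma,\ell)=\lambda_0(\gamma)\pm c_1(\gamma)e^{-2(\alpha+i\beta)\ell}+O(e^{-3\alpha\ell}),\qquad c_1(\gamma)\ne0. \tag{23}$$

The derivation of (23) is holomorphic in $\gamma$ on a fixed complex neighbourhood of $\gamma_*$. Hence $\partial_\gamma\lambda_\pm\to\partial_\gamma\lambda_0$ near $\gamma_*$. By (19) and (23), $\operatorname{Re}\lambda_\pm$ has exactly one zero $\gamma_\pm(\ell)$ in $\mathcal K$. The zero is transversal, with $\operatorname{Re}\lambda_\pm>0$ to its left and $\operatorname{Re}\lambda_\pm<0$ to its right. Taking the real part of (23) gives (5).

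To summarise, the spectrum in $\operatorname{Re}\lambda\ge0$ consists of the simple translation eigenvalue and those of $\lambda_\pm$, $\bar\lambda_\pm$ that lie there.

### C. Nonlinear stability and the periodic branches

From now on $\ell$ is fixed, and constants may depend on it. We pass from the spectrum to the semigroup through a resolvent bound, as was done for one soliton in [13].

The symbol of the constant-coefficient part of $\mathcal A$ has eigenvalues $\lambda_{1,2}(\xi)$ with real parts at most $-2d$, for some $d>0$. The entries of its resolvent are

$$\frac{O(1+|\lambda|+\xi^2)}{(\lambda-\lambda_1)(\lambda-\lambda_2)}.$$

For $\operatorname{Re}\lambda\ge-d$, both factors in the denominator have modulus at least $d$, and one of them is comparable to $1+|\lambda|+\xi^2$. The free resolvent is therefore bounded in this half-plane. By (21), so is the resolvent of $\mathcal A$ for large $|\lambda|$.

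The Gearhart–Prüss theorem [14] states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded in $\operatorname{Re}\lambda\ge0$. Thus $e^{t\mathcal A}$ decays exponentially on the spectral complement of the eigenvalues listed above. This holds in $L^2$, and hence in the domain $H^2$. The nonlinearity of (6) is a smooth map of $H^2$ into itself.

*Stability.* Let $\gamma>\max(\gamma_+,\gamma_-)$. Any state at a small distance $\varrho$ from $U$ can be translated by $O(\varrho)$ to the form $U+F$, with $F$ in the stable subspace and $\|F\|\le C_1\varrho$. This follows from the implicit function theorem and the simplicity of the zero eigenvalue.

Choose $t_0$ so that $\|e^{t_0\mathcal A}\|\le1/(4C_1)$ on the stable subspace. At time $t_0$ the solution starting at $U+F$ is within $\|F\|/(4C_1)+O(\|F\|^2)$ of $U$. After a new translation, $\|F\|$ has at least been halved. On iteration, the deviations and the translations decrease geometrically. This completes part (ii).

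*Periodic complexes.* Let $\gamma$ be near $\gamma_\pm(\ell)$. We use the centre manifold theorem [15] in the following form. Suppose the linear part has a finite-dimensional centre subspace and an exponential dichotomy on its complement, and the nonlinearity maps the Hilbert phase space smoothly into itself. Then there is a parameter-dependent local centre manifold of any finite smoothness, and it inherits the isometric symmetries of the equation.

These hypotheses have just been checked. We obtain a finite-dimensional system $\dot z=N(z,\gamma)$, with $N(0,\gamma)=0$, which commutes with the reflection $\mathcal R$ about the centre of the complex. We look for solutions that are $2\pi$-periodic in $s=\Omega t$ and satisfy

$$\mathcal Rz(s)=z(s)\quad\text{at }\gamma_+,\qquad \mathcal Rz(s)=z(s+\pi)\quad\text{at }\gamma_- .$$

In both classes the zeroth harmonic is even in space, so the translation mode is absent. The first harmonic has the parity of the critical mode, so the other Hopf pair is absent, even when $\gamma_+=\gamma_-$. Higher harmonics are nonresonant, because both $\lambda_\pm$ are close to $i\Omega_*$.

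The kernel of the linearised periodic problem is therefore two-dimensional. Lyapunov–Schmidt reduction and invariance under time shifts leave one complex equation. After division by the amplitude, its derivative in $(\gamma,\Omega)$ at zero amplitude is that of $\lambda_\pm(\gamma,\ell)-i\Omega$. This derivative is invertible, since $\partial_\gamma\operatorname{Re}\lambda_\pm\ne0$. The implicit function theorem gives $\gamma$ and $\Omega$ for every small amplitude, which proves part (iii).

## IV. The top of the two-soliton chart and remaining questions

By (5), the stability boundary is

$$\gamma=\gamma_*+C_0e^{-2\alpha\ell}\,|\cos(2\beta\ell+\delta)|+O(e^{-3\alpha\ell}). \tag{24}$$

Each of $\gamma_+-\gamma_-$, $\gamma_+-\gamma_*$ and $\gamma_--\gamma_*$ changes sign between consecutive extrema of the cosine. This gives the infinitely many crossings in part (iv). At an intersection of the two curves, both pairs of eigenvalues lie on the imaginary axis.

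Now let $\gamma=\gamma_*+\Delta$ and consider the range

$$\frac{\ln(1/\Delta)}{3\alpha}+C\le\ell\le\frac{\ln(1/\Delta)}{2\alpha}-C,$$

with $C$ large and independent of $\Delta$. By (24), the complex is stable at every zero of the cosine in this range and unstable at every extremum. The unstable mode at successive extrema is alternately even and odd. The zeros are $\pi/(2\beta)$ apart, and $h$ increases with $\ell$. Counting them completes part (iv) and the proof of the theorem.

The chart of [7] shows two stable "peninsulas" separated by an instability "bay". For the branch constructed here, bays and peninsulas alternate indefinitely and accumulate at the point $(\gamma_*,\sqrt{1+\gamma_*^2})$. They arise because the two solitons communicate through the undulating tail of their oscillatory mode.

The stable region of this branch touches $h=h_{\rm cont}$ along the whole ray $\gamma>\gamma_*$, so its threshold there is exactly that of one soliton. The computed boundary in [7] meets this line at $\gamma=0.445$, whereas the one-soliton value is about $0.356$. Formula (4) suggests why the remaining structure is hard to resolve numerically. From one bay to the next, $h_{\rm cont}-h$ shrinks by a factor tending to $e^{2\pi/\beta}>60$.

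We also note that no localised complex continues past $h_{\rm cont}$ on the infinite line, although such a continuation is reported in [7]. In that range $\kappa^2<0$, and $v$ would be an $L^2$ eigenfunction of $-\partial_x^2-2\rho$ at positive energy, with an integrable potential. Hence $v=0$, which leaves only the single soliton.

Several questions remain open. The threshold $\ell_0$ is not explicit, and we have not proved that our branch connects to the complexes computed in [6,7] at moderate separations. The low-frequency Hopf line of [7] lies outside the region treated here. Finally, we have not determined whether the bifurcations in part (iii) are super- or subcritical. This would decide the stability of the periodic complexes, and it is the first step towards finding quasiperiodic ones near the intersections of the two Hopf curves.

## References

[1] I. V. Barashenkov, E. V. Zemlyanaya and T. C. van Heerden, Phys. Rev. E **83**, 056609 (2011); arXiv:1103.3604.

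[2] I. V. Barashenkov, M. M. Bogdan and V. I. Korobov, Europhys. Lett. **15**, 113 (1991).

[3] N. V. Alexeeva, I. V. Barashenkov and D. E. Pelinovsky, Nonlinearity **12**, 103 (1999).

[4] P. A. C. Chang and K. Promislow, Nonlinearity **20**, 743 (2007).

[5] X. Hu and H. Shen, arXiv:2612.29027 (2026); F. Carreño-Navas, arXiv:2611.00346 (2026).

[6] I. V. Barashenkov and E. V. Zemlyanaya, Phys. Rev. Lett. **83**, 2568 (1999).

[7] I. V. Barashenkov and E. V. Zemlyanaya, Phys. Rev. E **83**, 056610 (2011); arXiv:1103.3607.

[8] M. M. Bogdan and O. V. Charkina, arXiv:2405.06987 (2024).

[9] B. Sandstede, C. K. R. T. Jones and J. C. Alexander, Physica D **106**, 167 (1997); T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).

[10] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[11] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944); J. Bognár, *Indefinite Inner Product Spaces* (Springer, 1974), Ch. IX.

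[12] M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[13] K. Promislow and J. N. Kutz, Nonlinearity **13**, 675 (2000).

[14] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[15] A. Vanderbauwhede and G. Iooss, Dynamics Reported (N.S.) **1**, 125 (1992); M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Ch. 2.
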